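\documentclass[12pt,reqno]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bn}{{{\mathbb B}_n}}
\newcommand{\sn}{{{\mathbb S}_n}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cn}{{\mathbb C}^n}
\newcommand{\apa}{A^p_\alpha}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title[Isomorphism of Bergman Spaces]
{A Short Proof of the Isomorphism Theorem\\
for Bergman Spaces in the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zhao and Zhu showed that, for fixed $p>0$, the Bergman spaces $\apa$ of the
unit ball, $\alpha$ real, are mapped isomorphically onto one another by
fractional radial derivatives. We deduce this from a single growth estimate
in the unit disk, using the sub-mean value inequality and Fubini's theorem.
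The argument is the same for all $0<p<\infty$, and it also gives their
theorems on the multipliers $k^t$ and on Lipschitz spaces. It needs no
Bergman projection, maximal theorem, dyadic or atomic decomposition,
duality, or interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bn$ be the open unit ball of $\cn$, let $\sn$ be its boundary, and
write $\D$ for the unit disk. Volume measure is denoted by $dv$, and for
real $\alpha$ we put
$$dv_\alpha(z)=(1-|z|^2)^\alpha\,dv(z).$$
Each member $f$ of the space $H(\bn)$ of holomorphic functions is a sum
$f=\sum_{k\ge0}f_k$, where $f_k$ is a homogeneous polynomial of degree $k$.
For real $t$ we set
$$R^tf=\sum_{k=1}^\infty k^tf_k,\qquad J^tf=f(0)+R^tf.$$

Let $0<p<\infty$ and let $\alpha$ be real. Following Zhao and Zhu
\cite{ZZ}, we say that $f\in H(\bn)$ is in the Bergman space $\apa$ if
$$|f(0)|+\left[\int_\bn|R^Nf|^p\,dv_{\alpha+pN}\right]^{1/p}<\infty$$
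for some integer $N\ge0$ with $\alpha+pN>-1$. We say that $f$ is in the
Lipschitz space $\Lambda_\alpha$ if
$$|f(0)|+\sup_{z\in\bn}(1-|z|^2)^{N-\alpha}|R^Nf(z)|<\infty$$
for some integer $N\ge0$ with $N>\alpha$. In each case the displayed
quantity, with the least admissible $N$, is the norm (a quasi-norm if
$p<1$). That the choice of $N$ is immaterial will come out of the proof.

For complex $s$ and real $t$, with $n+s$ and $n+s+t$ outside the set
$\{-1,-2,\dots\}$, let
$$R^{s,t}f=\frac{\Gamma(n+1+s)}{\Gamma(n+1+s+t)}\sum_{k=0}^\infty
\frac{\Gamma(k+n+1+s+t)}{\Gamma(k+n+1+s)}\,f_k,$$
and let $R_{s,t}$ be the inverse operator on $H(\bn)$. The first main
result of \cite{ZZ} is that $R_{s,\alpha/p}$ is an isomorphism of $\apa$
onto $A^p=A^p_0$, and more generally that
$$R_{s,(\alpha-\beta)/p}:\apa\longrightarrow A^p_\beta$$
is an isomorphism (Theorems 10 and 12 there; our numbering follows the arXiv
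version). The duality, integral representation, and atomic decomposition
theorems of \cite{ZZ} are derived from it. The two main results of
\cite{ZZ} on multipliers, Theorems 59 and 60, say that
$$J^{(\beta-\alpha)/p}:\apa\longrightarrow A^p_\beta,\qquad
J^{\alpha-\beta}:\Lambda_\alpha\longrightarrow\Lambda_\beta$$
are isomorphisms as well. Our purpose is to prove all these statements by
one short argument, with no restriction on the parameters.

Results of this kind begin with Hardy and Littlewood \cite{HL}. See Flett
\cite{Flett} and Buckley-Koskela-Vukoti\'c \cite{BKV} for the disk, and
Beatrous-Burbea \cite{BB} for the ball. In \cite{ZZ} the isomorphism theorem
is reduced to Theorems 2.16 and 2.19 of Zhu \cite{Zhu}, which rest on the
reproducing formula, the Forelli-Rudin estimates, Schur's test, and a
separate argument for small $p$. The theorem on $J^t$ is proved in
\cite{ZZ} by duality and complex interpolation when $p>1$, and by atomic
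decomposition when $p<1$.

The most economical general method known to us uses the smooth polynomial
blocks of Jevti\'c and Pavlovi\'c \cite{JP}; see Pel\'aez-de la Rosa
\cite{PR} and Zhu-Guo \cite{ZG} for recent applications. It requires a
uniform $H^p$ bound for smooth block multipliers, usually drawn from the
Hardy-Littlewood maximal theorem, and a description of the Bergman norm in
terms of the blocks.

The proof below needs neither. Its starting point is that the theorem is
easy for growth conditions, and that it stays easy if the growth condition
is relaxed by a power of
$$q(w)=\frac{|1-w|}{1-|w|},\qquad w\in\D.$$
By subharmonicity, every slice of a holomorphic function satisfies such a
relaxed condition, with a constant whose $p$th power is an area integral of
$|f|^p$. Fubini's theorem then gives the $L^p$ estimate. We claim novelty
only for this arrangement of the proof. The sources of the individual ideas
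are indicated where they are used.

\section{Preliminaries}

This section introduces a class of sequences containing all the multipliers
above, and puts the norms in a convenient form. The letter $C$ stands for
a constant that depends only on the fixed parameters and sequences.

Given a complex sequence $\lambda=\{\lambda_k\}_{k\ge0}$, put $\lambda_k=0$
for $k<0$ and $(\Delta\lambda)_k=\lambda_k-\lambda_{k-1}$. We say that
$\lambda$ has {\em order} $t$, where $t$ is real, if
$$(\Delta^j\lambda)_k=O(k^{t-j})\quad(k\to\infty)$$
for each $j\ge0$. Such a sequence defines an operator on $H(\bn)$,
$$T_\lambda f=\sum_{k=0}^\infty\lambda_kf_k,$$
which is also said to have order $t$. The same symbol is used when $n=1$.
If $\zeta\in\sn$ and $\varphi(w)=f(w\zeta)=\sum_kf_k(\zeta)w^k$, then
\begin{equation}
T_\lambda f(w\zeta)=T_\lambda\varphi(w),\qquad w\in\D.
\label{slice}
\end{equation}

\begin{lemma}
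Orders add when sequences are multiplied. The operators $J^t$ and $R^{s,t}$
have order $t$, and $R_{s,t}$ has order $-t$.
\label{order}
\end{lemma}

\begin{proof}
The first assertion is a consequence of the Leibniz rule
$$\Delta^j(\lambda\mu)_k=\sum_{i=0}^j\binom ji
(\Delta^i\lambda)_{k-j+i}\,(\Delta^{j-i}\mu)_k.$$
If $\lambda_k=h(k)$ for $k\ge1$, where $h(x)=x^t$, then for $k>j\ge1$
$$(\Delta^j\lambda)_k=\int_{[0,1]^j}h^{(j)}(k-x_1-\cdots-x_j)\,dx
=O(k^{t-j}).$$
If $\lambda_k=\Gamma(k+\xi)/\Gamma(k+\eta)$, where the complex numbers
$\xi$ and $\eta$ are not poles of $\Gamma$, then $\Gamma(x+1)=x\Gamma(x)$
and induction give, for $k\ge j$,
$$(\Delta^j\lambda)_k=\frac{\Gamma(k+\xi-j)}{\Gamma(k+\eta)}
\prod_{i=0}^{j-1}(\xi-\eta-i).$$
This is $O(k^{\re(\xi-\eta)-j})$ by Stirling's formula.
\end{proof}

Let $\sigma$ be normalized surface measure on $\sn$ and write
$$M_p^p(r,f)=\int_\sn|f(r\zeta)|^p\,d\sigma(\zeta).$$
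Since $\sigma$ is rotation invariant,
\begin{equation}
\int_\sn|f(u\zeta)|^p\,d\sigma(\zeta)=M_p^p(|u|,f),\qquad u\in\D.
\label{rot}
\end{equation}
The function $u\mapsto|f(u\zeta)|^p$ is subharmonic for every $p>0$, so
$M_p(r,f)$ is nondecreasing in $r$. For an admissible integer $N$ we put
$$\|f\|_{p,\alpha,N}^p=\int_0^1M_p^p(r,J^Nf)(1-r)^{\alpha+pN}\,dr$$
in the Bergman case, and
$$\|f\|_{\infty,\alpha,N}=\sup_{z\in\bn}(1-|z|)^{N-\alpha}|J^Nf(z)|$$
in the Lipschitz case.

These norms are comparable to the quantities in the introduction with the
same $N$. Indeed, by monotonicity of $M_p$, the integral above and the
integral of $|J^Nf|^p\,dv_{\alpha+pN}$ in polar coordinates are each
comparable to their parts over $1/2\le r<1$, where the two weights are
comparable. Moreover, $J^Nf$ differs from $R^Nf$ by the constant $f(0)$,
constants have finite norm, and $|f(0)|\le M_p(r,J^Nf)$. The same
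observation about $f(0)$ settles the Lipschitz case.

\section{Pointwise Estimates}

Everything that we need to know about multipliers is contained in the next
lemma, which involves neither $p$ nor $n$. Note that $q(w)\ge1$,
$q(\overline w)=q(w)$, and
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{q(\rho e^{i\theta})^2}
=\frac{(1-\rho)^2}{1-\rho^2}\le1-\rho,\qquad 0\le\rho<1.
\label{poisson}
\end{equation}

\begin{lemma}
Suppose $\lambda$ has order $t$, $a\ge0$, and $b>0$. If $0\le r<1$,
$B\ge0$, and $\varphi\in H(\D)$ satisfies
$$|\varphi(w)|\le B\,q(w)^a(1-|w|)^{t-b}\quad\text{for }|w|\le\sqrt r,$$
then
$$|T_\lambda\varphi(r)|\le CB(1-r)^{-b},$$
where $C$ depends only on $\lambda$, $t$, $a$, and $b$.
\label{growth}
\end{lemma}

\begin{proof}
Fix integers $m\ge a+2$ and $L\ge0$ with $t+L\ge m$, and let
$$\mu_k=(k+1)^L\lambda_k,\qquad K(w)=\sum_{k=0}^\infty\mu_kw^k.$$
By Lemma~\ref{order}, $\mu$ has order $t+L$. The Taylor coefficients of
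$(1-w)^mK(w)$ are $(\Delta^m\mu)_k$, so comparison with the binomial series
gives
$$|1-w|^m|K(w)|\le C\sum_{k=0}^\infty(k+1)^{t+L-m}|w|^k
\le C(1-|w|)^{m-t-L-1}.$$
In other words, $|K(w)|\le Cq(w)^{-m}(1-|w|)^{-t-L-1}$. Since $m-a\ge2$, it
follows that
$$|K(\overline w)\varphi(w)|\le CB\,q(w)^{-2}(1-|w|)^{-b-L-1},
\qquad|w|\le\sqrt r.$$
Multiplying out the two power series, we see that the mean of
$K(\overline w)\varphi(w)$ over the circle $|w|=\rho$ is
$T_\mu\varphi(\rho^2)$. Thus (\ref{poisson}), together with
$1-\rho\ge(1-\rho^2)/2$, yields
$$|T_\mu\varphi(x)|\le CB(1-x)^{-b-L},\qquad0\le x\le r.$$

Now consider the operation that replaces $\psi(x)$ by
$\int_0^1\psi(xy)\,dy$. It divides the $k$th Taylor coefficient by $k+1$,
so $L$ applications take $T_\mu\varphi$ to $T_\lambda\varphi$. Each
application lowers the exponent in the bound on $[0,r]$ by one, because
$$\int_0^1(1-xy)^{-c-1}\,dy\le C(1-x)^{-c},\qquad 0\le x<1,$$
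for every $c>0$, and the values that occur are $c=b+L-1,\dots,b$. We end
with $|T_\lambda\varphi(x)|\le CB(1-x)^{-b}$ for $0\le x\le r$.
\end{proof}

When $a=0$ this is the classical argument of Hardy and Littlewood \cite{HL}
for growth conditions: estimate a derivative on circles and integrate back
along a radius. Multiplying a kernel by $(1-w)^m$ is the familiar device of
summation by parts. What matters here is that the factor $q^a$ costs
nothing except a larger $m$.

\section{Coefficient Multipliers}

We now pass from growth conditions to integral means, and from there to the
spaces $\apa$ and $\Lambda_\alpha$.

\begin{prop}
Suppose $\lambda$ has order $t$, $0<p<\infty$, and $b>0$. Then
$$M_p^p(r,T_\lambda f)\le\frac C{(1-r)^{pb}}
\int_0^{(3+r)/4}M_p^p(\rho,f)(1-\rho)^{p(b-t)-1}\,d\rho$$
for all $f\in H(\bn)$ and $0\le r<1$.
\label{means}
\end{prop}

\begin{proof}
Fix $r$, write $c=p(b-t)$, and for $\zeta\in\sn$ let
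$$I(\zeta)=\int_{|u|<(3+r)/4}|f(u\zeta)|^p\,q(u)^{-2}(1-|u|)^{c-2}\,dA(u),$$
where $dA$ is area measure in the plane. If $|w|\le\sqrt r$, the disk $D_w$
with center $w$ and radius $(1-|w|)/2$ lies in the region of integration,
since $\sqrt r\le(1+r)/2$. For $u\in D_w$ we have
$$\frac12\le\frac{1-|u|}{1-|w|}\le\frac32,\qquad
|1-u|\le\frac32|1-w|,$$
and hence $q(u)\le3q(w)$. The sub-mean value inequality therefore gives
$$|f(w\zeta)|^p\le\frac4{\pi(1-|w|)^2}\int_{D_w}|f(u\zeta)|^p\,dA(u)
\le CI(\zeta)\,q(w)^2(1-|w|)^{-c}.$$
This is the hypothesis of Lemma~\ref{growth} for $\varphi(w)=f(w\zeta)$,
with $a=2/p$ and $B^p=CI(\zeta)$. By that lemma and (\ref{slice}),
$$|T_\lambda f(r\zeta)|^p\le C(1-r)^{-pb}I(\zeta).$$
Integrate over $\sn$. Using (\ref{rot}), and then (\ref{poisson}) in polar
coordinates, we get
$$\int_\sn I(\zeta)\,d\sigma(\zeta)\le
2\pi\int_0^{(3+r)/4}M_p^p(\rho,f)(1-\rho)^{c-1}\,d\rho,$$
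which is what was required.
\end{proof}

The factor $q^a$ plays the part of the polynomial weight in Peetre's
maximal function \cite{Peetre}, and bounding such a function by an integral
of a $p$th power is a known technique in the real-variable theory of Besov
spaces; see Rychkov \cite{Rychkov}. For holomorphic functions that bound
reduces to the sub-mean value inequality. In the disk, the closest earlier
work that we know is Pavlovi\'c's inequality for integral means of Hadamard
products \cite{Pav1} and his elementary proof of the Hardy-Littlewood
theorem on fractional integration \cite{Pav2}.

\begin{thm}
Suppose $0<p<\infty$, $\alpha$ is real, and $\lambda$ has order $t$. Then
all admissible integers $N$ define the same space $\apa$, with equivalent
norms, and $T_\lambda$ is bounded from $\apa$ into $A^p_{\alpha+pt}$.
\label{bergman}
\end{thm}

\begin{proof}
Let $N$ and $N'$ be any nonnegative integers such that
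$$\gamma=\alpha+pN>-1,\qquad\delta=\alpha+pt+pN'>-1.$$
It suffices to prove that
\begin{equation}
\|T_\lambda f\|_{p,\alpha+pt,N'}\le C\|f\|_{p,\alpha,N},\qquad f\in H(\bn),
\label{main}
\end{equation}
since the case $\lambda_k\equiv1$, $t=0$ is the independence of $N$.

Put $g=J^Nf$ and $U=J^{N'-N}T_\lambda$. Then $J^{N'}T_\lambda f=Ug$, and by
Lemma~\ref{order} the operator $U$ has order $\tau=t+N'-N$. Note that
$\delta=\gamma+p\tau$. Choose $b$ with $0<pb<\delta+1$, apply
Proposition~\ref{means} to $U$ and $g$, multiply by $(1-r)^\delta$, and
integrate in $r$. The condition $\rho<(3+r)/4$ means that $1-r<4(1-\rho)$,
so Fubini's theorem shows that $\int_0^1M_p^p(r,Ug)(1-r)^\delta\,dr$ is at
most
$$C\int_0^1M_p^p(\rho,g)(1-\rho)^{pb-p\tau-1}
\left[\int_0^{4(1-\rho)}x^{\delta-pb}\,dx\right]d\rho.$$
The inner integral is a constant times $(1-\rho)^{\delta-pb+1}$. The total
power of $1-\rho$ is therefore $\delta-p\tau=\gamma$, and (\ref{main})
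follows.
\end{proof}

\begin{thm}
Suppose $\alpha$ is real and $\lambda$ has order $t$. Then all admissible
integers $N$ define the same space $\Lambda_\alpha$, with equivalent norms,
and $T_\lambda$ is bounded from $\Lambda_\alpha$ into $\Lambda_{\alpha-t}$.
\label{lipschitz}
\end{thm}

\begin{proof}
Take nonnegative integers $N>\alpha$ and $N'>\alpha-t$, and define $g$,
$U$, and $\tau$ as in the preceding proof. Let $b=N'-\alpha+t>0$, so that
$\tau-b=\alpha-N$. Every slice of $g$ satisfies the hypothesis of
Lemma~\ref{growth} for $U$, with $a=0$ and $B=\|f\|_{\infty,\alpha,N}$.
Hence
$$\|T_\lambda f\|_{\infty,\alpha-t,N'}
=\sup_{z\in\bn}(1-|z|)^b|Ug(z)|\le C\|f\|_{\infty,\alpha,N}.$$
The case $\lambda_k\equiv1$, $t=0$ again gives the independence of $N$.
\end{proof}

Difference conditions of this type are standard in multiplier theory, where
they are normally handled by a Littlewood-Paley decomposition. See Nielsen
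\cite{Nielsen} for a recent treatment on the torus and the polydisk.

\section{Isomorphism of Bergman Spaces}

The theorems of Zhao and Zhu now follow at once. Whenever $R^{s,t}$ or
$R_{s,t}$ appears below, $s$ is an arbitrary complex number with
$n+s,\,n+s+t\notin\{-1,-2,\dots\}$. An isomorphism is a bounded linear
bijection with a bounded inverse.

\begin{thm}
Suppose $0<p<\infty$, $\alpha$ and $\beta$ are real, and
$t=(\alpha-\beta)/p$. Then $R_{s,t}$ and $J^{-t}$ are isomorphisms of
$\apa$ onto $A^p_\beta$. In particular, for $f\in H(\bn)$, the conditions
$f\in\apa$ and $R_{s,\alpha/p}f\in A^p$ are equivalent.
\label{iso}
\end{thm}

\begin{proof}
By Lemma~\ref{order}, the operators $R_{s,t}$ and $J^{-t}$ have order $-t$,
and their inverses $R^{s,t}$ and $J^t$ on $H(\bn)$ have order $t$.
According to Theorem~\ref{bergman}, the former are bounded from $\apa$ into
$A^p_\beta$ and the latter from $A^p_\beta$ into $\apa$. The last assertion
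is the case $\beta=0$.
\end{proof}

\begin{thm}
Suppose $\alpha$ and $\beta$ are real and $t=\alpha-\beta$. Then $R^{s,t}$
and $J^t$ are isomorphisms of $\Lambda_\alpha$ onto $\Lambda_\beta$.
\label{iso2}
\end{thm}

\begin{proof}
Apply Theorem~\ref{lipschitz} to these operators and to their inverses.
\end{proof}

\begin{cor}
Suppose $f\in H(\bn)$, $0<p<\infty$, and $\alpha$ and $t$ are real.
\begin{enumerate}
\item[(a)] When $\alpha+pt>-1$, we have $f\in\apa$ if and only if
$R^{s,t}f$ lies in $L^p(\bn,dv_{\alpha+pt})$.
\item[(b)] When $t>\alpha$, we have $f\in\Lambda_\alpha$ if and only if
$(1-|z|^2)^{t-\alpha}R^{s,t}f(z)$ is bounded.
\end{enumerate}
\label{char}
\end{cor}

\begin{proof}
The bijection $R^{s,t}$ of $H(\bn)$ takes $\apa$ onto $A^p_{\alpha+pt}$ and
$\Lambda_\alpha$ onto $\Lambda_{\alpha-t}$. Under the stated conditions,
$N=0$ is admissible for the target space.
\end{proof}

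Theorem~\ref{iso} contains Theorems 10, 12, and 59 of \cite{ZZ}, and
Theorem~\ref{iso2} contains Theorems 16 and 60. Corollary~\ref{char}
contains Theorems 14 and 19, while the independence of $N$ is Corollary 11
and Lemma 15 there.

\section{Further Remarks}

The order of the steps is what keeps the proof short. A multiplier of low
order is handled by differentiating and then integrating back. If the
integration is done after taking $L^p$ norms, it calls for an inequality of
Hardy's type, and for $p<1$, where Minkowski's inequality fails, for an
additional estimate of maximal type. In Lemma~\ref{growth} the integration
is done first, on a pointwise bound. No integral is ever moved across an
$L^p$ norm, and so the value $p=1$ plays no special role.

Only finitely many differences of $\lambda$ are used. The proof of
Theorem~\ref{bergman} involves $\Delta^j\lambda$ for $j\le m$, where $m$ is
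the least integer with $m\ge2+2/p$, and for Theorem~\ref{lipschitz} it is
enough to have $j\le2$. We have not tried to make these numbers sharp.

Finally, the geometry of the ball enters Proposition~\ref{means} only
through (\ref{slice}) and (\ref{rot}). For a given sequence $\lambda$, the
constants in that proposition and in (\ref{main}) are therefore independent
of the dimension $n$.

\end{document}
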